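\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Relative Weak Injectivity via Hahn--Banach]{Relative Weak Injectivity via the Hahn--Banach Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 46L07; Secondary 46L06, 47L25.}
\thanks{Key words. operator system, relative weak injectivity, maximal tensor product, Riesz extension theorem}

\begin{abstract}
We give a short proof of Kavruk's theorem on seven equivalent forms of relative weak injectivity for operator systems $\cl S_1\subseteq\cl S_2$. The passage from finite dimensional extensions to a weak expectation is made by extending one scalar functional, the evaluation on $\cl S_1\otimes\cl S_1^*$. The proof uses no spatial representation of a bidual, no approximating net and no order unit on a dual space.
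\end{abstract}

\maketitle

The maximal tensor product need not preserve inclusions. For C*-algebras, Lance \cite{Lance} and Kirchberg \cite{Kirchberg} traced this failure to the absence of a weak expectation. The corresponding notion for operator systems is the following: a subsystem $\cl S_1\subseteq\cl S_2$ is \textit{relatively weakly injective} (\textit{w.r.i.}) in $\cl S_2$ if some unital completely positive map $\cl S_2\to\cl S_1^{**}$ fixes $\cl S_1$ pointwise. When $\cl S_2$ is injective this is the weak expectation property, whose tensorial description is due to Kavruk, Paulsen, Todorov and Tomforde \cite{KPTT2} and Han \cite{Han}. Bhattacharya noticed that their arguments apply to any pair \cite[Proposition 5.1]{AB}. (In \cite{AB} the name w.r.i.\ is given to a weaker property.) The main theorem of Kavruk's paper \cite[Theorem 2.1]{Kavruk} goes further, and also describes w.r.i.\ by means of matrix systems, matrix quotients, dominated functionals and biduals. This note gives a simpler proof of that theorem in its entirety.

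\smallskip

The difficulty is to produce a map into a bidual from extensions of matrix valued maps. Both \cite{AB} and \cite{Kavruk} do so by the method of \cite[Theorem 4.1]{Han}. The bidual is realized as a weakly closed space of operators and compressed to finite dimensional subspaces. The compressions are extended, a cluster point of the extensions is chosen, and its range is then shown to lie in the bidual. For the other implications, \cite{Kavruk} relies on the embedding $\cl S\otimes_{\max}\cl T\subseteq\cl S^{**}\otimes_{\max}\cl T$ of \cite[Lemma 6.5]{KPTT2}, on the fact that the functionals dominated by a state span an operator system, and on the duality between matrix systems and matrix quotients coming from \cite{FP}.

\smallskip

We need none of these tools. Our starting point is that an extension of a map $f$ on $\cl S_1$ which does not enlarge the range has the form $f\circ P$, where $P$ is a purely algebraic projection onto $\cl S_1$. It follows in one line that $s\otimes f\mapsto f(s)$ is positive for the order that $\cl S_1\otimes\cl S_1^*$ inherits from $\cl S_2\otimes\cl S_1^*$. A positive extension of this functional is a completely positive extension operator $L:\cl S_1^*\to\cl S_2^*$, and every condition in the theorem is obtained by applying $L$ or its adjoint.

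\smallskip

Testing a tensor product inclusion against the dual object is an old idea. It is the way one shows that a pure embedding of modules splits on passing to character modules (see \cite{JL}), and $L$ is an ordered analogue of the Hahn--Banach extension operators of Fakhoury \cite{Fakhoury} and Kalton \cite{Kalton}. Reading positive functionals on tensor products as completely positive maps into duals is due to Lance \cite{Lance}. Range preserving extensions already occur in Han's argument, and a cone of the kind we use appears in \cite[Section 5]{Han}. Our step (4) $\Rightarrow$ (2) is the argument of \cite{Han} and \cite{Kavruk}, written in coordinates so that no duality theorem is required.

\smallskip

Section 1 lists the definitions and textbook facts that we use. Section 2 contains the theorem and its proof.

\section{Preliminaries}

Our general reference is \cite{Paulsen}. We abbreviate (unital) completely positive to \textit{(u)cp}. An operator subsystem contains the unit of the larger system, and a \textit{matrix system} is an operator subsystem of some $M_n$. Every cp map $f:\cl S\to M_n$ can be written as $f=a\varphi(\cdot)a$, with $a=f(1)^{1/2}$ and $\varphi$ ucp \cite[Lemma 2.2]{CE}.

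The Hahn--Banach theorem will be used in the form given by M.~Riesz. \textit{Let $W$ be a real vector space, $W_0$ a subspace and $C$ a convex cone with $W=W_0+C$. Then every linear functional $\lambda$ on $W_0$ which is nonnegative on $W_0\cap C$ has a linear extension to $W$ which is nonnegative on $C$.} (Take an extension dominated by the sublinear functional $w\mapsto\inf\{\lambda(v):v\in W_0,\ v-w\in C\}$.) In particular, positive functionals on operator subsystems have positive extensions.

\subsection{Duality}
A matrix $f=(f_{ij})$ over the Banach space dual $\cl S^*$ is regarded as a map $\cl S\to M_n$, and is called positive when this map is cp. The involution of $\cl S^*$ is $f^*(s)=\overline{f(s^*)}$. By \cite[Theorem 6.1]{Paulsen}, a linear map $f:\cl S\to M_n$ is cp if and only if
\begin{equation}\label{pair}
\sum_{i,j}f_{ij}(x_{ij})\geq0\qquad\text{for all }(x_{ij})\in M_n(\cl S)^+.
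\end{equation}
A positive functional $f$ has norm $f(1)$. By the Jordan decomposition, any $f\in\cl S^*$ equals $f_1-f_2+i(f_3-f_4)$ with $f_k\geq0$ and $\|f_k\|\leq\|f\|$.

In the same way, the positive matrices over $\cl S^{**}$ are those which define cp maps on $\cl S^*$. This makes $\cl S^{**}$ an operator system having $\cl S$ as a subsystem \cite[Section 6]{KPTT2}. Since cp maps compose, the adjoint of a bounded cp map is cp. The \textit{Effros system} of a state $\omega$ is the space $[\omega]=\mathrm{span}\{\psi:0\leq\psi\leq\omega\}$, with the matrix order of $\cl S^*$.

\subsection{Quotients}
A \textit{null-subspace} of $M_n$ is a $*$-closed subspace $J$ whose only positive element is $0$. The images of the positive cones of $M_n$, after Archimedeanization, turn $M_n/J$ into an operator system \cite{Kavruk14}, \cite{KPTT2}. Thus the quotient map $a\mapsto\dot a$ is ucp, and a cp map $M_n\to M_m$ that vanishes on $J$ induces a cp map on $M_n/J$.

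For a matrix system $\cl R\subseteq M_n$, let $\cl R^\perp$ be its annihilator under the bilinear form $(a,r)\mapsto\sum_{i,j}a_{ij}r_{ij}$. This is a null-subspace, since it is $*$-closed and consists of matrices of trace zero. By linear algebra, $\cl R^{\perp\perp}=\cl R$.

\subsection{Maximal tensor product}
The cones of $\cl S\otimes_{\max}\cl T$ are obtained by Archimedeanization from the elements $X^*(x\otimes t)X$, where $x$ and $t$ are positive matrices over $\cl S$ and $\cl T$, and $X$ is a scalar matrix \cite{KPTT1}. Directly from this definition, a linear map $\Phi:\cl S\otimes_{\max}\cl T\to M_m$ is cp if and only if
\begin{equation}\label{max}
\big(\Phi(x_{kl}\otimes t_{ij})\big)_{(k,i),(l,j)}\geq0\qquad\text{whenever }(x_{kl})\geq0\text{ and }(t_{ij})\geq0.
\end{equation}
Equivalently, $s\mapsto(\Phi(s\otimes t_{ij}))$ is cp for each $(t_{ij})\geq0$. The same holds with the roles of the two factors exchanged.

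\section{Relative Weak Injectivity}

Conditions (1)--(7) below are those of \cite[Theorem 2.1]{Kavruk}, in the same order. We add (8), the predual form of (7), through which the proof passes.

\begin{theorem}\label{main}
For an inclusion of operator systems $j:\cl S_1\hookrightarrow\cl S_2$, the following conditions are equivalent.
\begin{enumerate}
\item $\cl S_1$ is w.r.i.\ in $\cl S_2$.

\smallskip

\item Each ucp map from $\cl S_1$ into a matrix system $\cl R$ extends to a ucp map $\cl S_2\to\cl R$.

\smallskip

\item Each ucp map from $\cl S_1$ into the bidual $\cl T^{**}$ of an operator system extends to a ucp map $\cl S_2\to\cl T^{**}$.

\smallskip

\item The map $j\otimes\id:\cl S_1\otimes_{\max}(M_n/J)\to\cl S_2\otimes_{\max}(M_n/J)$ is an order embedding for all $n$ and all null-subspaces $J\subset M_n$.

\smallskip

\item The map $j\otimes\id:\cl S_1\otimes_{\max}\cl T\to\cl S_2\otimes_{\max}\cl T$ is a complete order embedding for all operator systems $\cl T$.

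\smallskip

\item Each state $\omega$ of $\cl S_1$ extends to a state $\tilde\omega$ of $\cl S_2$ with the following property: the functionals $0\leq\psi\leq\omega$ have extensions $0\leq\tilde\psi\leq\tilde\omega$ such that $\psi\mapsto\tilde\psi$ defines a cp map $[\omega]\to[\tilde\omega]$.

\smallskip

\item $\cl S_1^{**}$ is w.r.i.\ in $\cl S_2^{**}$, and $j^{**}:\cl S_1^{**}\to\cl S_2^{**}$ has a ucp left inverse.

\smallskip

\item There is a cp map $L:\cl S_1^*\to\cl S_2^*$ such that $Lf$ extends $f$ for all $f\in\cl S_1^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The main step is (2) $\Rightarrow$ (8). We then return to (2) along three short paths:
\[
(8)\Rightarrow(7)\Rightarrow(1)\Rightarrow(3)\Rightarrow(2),\quad
(8)\Rightarrow(6)\Rightarrow(2),\quad
(8)\Rightarrow(5)\Rightarrow(4)\Rightarrow(2).
\]

(2) $\Rightarrow$ (8): We claim that for each cp map $f:\cl S_1\to M_n$ there is a linear projection $P$ of $\cl S_2$ onto $\cl S_1$, not necessarily bounded, such that $f\circ P$ is cp. Since $f=a\varphi(\cdot)a$ with $\varphi$ ucp, we may assume that $f$ is unital. Then (2) provides a ucp extension $g:\cl S_2\to f(\cl S_1)$. As $g(\cl S_2)=g(\cl S_1)$, the kernel of $g$ contains an algebraic complement of $\cl S_1$. The projection $P$ along this complement satisfies $f\circ P=g$, which proves the claim.

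Let $W_0\subseteq W$ be the self-adjoint parts of the algebraic tensor products $\cl S_1\otimes\cl S_1^*\subseteq\cl S_2\otimes\cl S_1^*$, and put
\[
C=\Big\{\sum_{i,j}x_{ij}\otimes f_{ij}:\ n\in\bb N,\ (x_{ij})\in M_n(\cl S_2)^+,\ (f_{ij})\in M_n(\cl S_1^*)^+\Big\}\subseteq W.
\]
Taking direct sums of matrices shows that $C$ is a convex cone. Moreover $W=W_0+C$, because every element of $W$ is a sum of tensors $x\otimes f$ with $x=x^*$ and $f\geq0$, and
\[
x\otimes f=-\|x\|1\otimes f+(x+\|x\|1)\otimes f.
\]
The functional $\ev(s\otimes f)=f(s)$ on $\cl S_1\otimes\cl S_1^*$ is real on $W_0$. Suppose that an element $u=\sum x_{ij}\otimes f_{ij}$ of $C$ lies in $W_0$, and choose $P$ for the cp map $f=(f_{ij})$. Since $P\otimes\id$ fixes $u$, \eqref{pair} gives
\[
\ev(u)=\ev\big((P\otimes\id)u\big)=\sum_{i,j}f_{ij}(Px_{ij})\geq0.
\]
By Riesz's theorem and complexification, $\ev$ extends to a linear functional $\Lambda$ on $\cl S_2\otimes\cl S_1^*$ which is nonnegative on $C$. Define
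\[
(Lf)(x)=\Lambda(x\otimes f),\qquad f\in\cl S_1^*,\ x\in\cl S_2.
\]
Then $Lf$ extends $f$, and by \eqref{pair} the map $(Lf_{ij})$ is cp whenever $(f_{ij})$ is. In particular $Lf$ is bounded for positive $f$, hence for all $f$. So $L$ is a cp map into $\cl S_2^*$.

\smallskip

(8) $\Rightarrow$ (7): For $f\geq0$ we have $\|Lf\|=f(1)=\|f\|$, so $L$ is bounded by the Jordan decomposition. From $j^*L=\id$ we get $L^*j^{**}=\id$. Thus $L^*$ is a cp left inverse of $j^{**}$, and it is unital because $j^{**}$ is. Composing $L^*$ with the inclusion of $\cl S_1^{**}$ in its own bidual shows that $\cl S_1^{**}$ is w.r.i.\ in $\cl S_2^{**}$.

\smallskip

(7) $\Rightarrow$ (1): Restrict the left inverse to $\cl S_2$.

\smallskip

(1) $\Rightarrow$ (3): A ucp map $\varphi:\cl S_1\to\cl T^{**}$ gives a bounded map $\theta:\cl T^*\to\cl S_1^*$ by $\theta(g)(s)=\varphi(s)(g)$, which is cp by the definition of the order on $\cl T^{**}$. Its adjoint $\theta^*:\cl S_1^{**}\to\cl T^{**}$ is a cp extension of $\varphi$. Compose it with the map $\cl S_2\to\cl S_1^{**}$ given by (1).

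\smallskip

(3) $\Rightarrow$ (2): A matrix system is its own bidual.

\smallskip

(8) $\Rightarrow$ (6): Put $\tilde\omega=L\omega$ and $\tilde\psi=L\psi$. If $0\leq\psi\leq\omega$ then $0\leq L\psi\leq L\omega$, so $L$ restricts to the required cp map $[\omega]\to[\tilde\omega]$.

\smallskip

(6) $\Rightarrow$ (2): Let $\varphi=(\varphi_{ij}):\cl S_1\to\cl R\subseteq M_n$ be ucp, and let $E:[\omega]\to[\tilde\omega]$ be the map given by (6) for the state $\omega=\frac1n\sum_i\varphi_{ii}$. For unit vectors $\xi\in\bb C^n$ we have $0\leq\langle\varphi(\cdot)\xi,\xi\rangle\leq n\omega$, so $\varphi_{ij}\in[\omega]$ by polarization. Hence $(E\varphi_{ij}):\cl S_2\to M_n$ is a cp extension of $\varphi$. It takes values in $\cl R^{\perp\perp}=\cl R$, since $\sum a_{ij}E\varphi_{ij}=E(\sum a_{ij}\varphi_{ij})=0$ for $a\in\cl R^\perp$.

\smallskip

(8) $\Rightarrow$ (5): The map $j\otimes\id$ is cp, and the matrix order of an operator system is determined by its matrix valued cp maps. It therefore suffices to extend each cp map $\Phi:\cl S_1\otimes_{\max}\cl T\to M_m$ to a cp map on $\cl S_2\otimes_{\max}\cl T$. Write $\Phi_t=\Phi(\,\cdot\otimes t)\in M_m(\cl S_1^*)$ and define an extension by $\tilde\Phi(x\otimes t)=(L\Phi_t)(x)$, where $L$ acts entrywise. If $(t_{ij})\geq0$, then $(\Phi_{t_{ij}})\geq0$ by \eqref{max}, and so $(L\Phi_{t_{ij}})\geq0$. By \eqref{max} again, $\tilde\Phi$ is cp.

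\smallskip

(5) $\Rightarrow$ (4): Take $\cl T=M_n/J$.

\smallskip

(4) $\Rightarrow$ (2): Let $\varphi=(\varphi_{ij}):\cl S_1\to\cl R\subseteq M_n$ be ucp and let $J=\cl R^\perp$. Then
\[
F(s\otimes\dot a)=\sum_{i,j}a_{ij}\varphi_{ij}(s)
\]
is a well defined functional on $\cl S_1\otimes(M_n/J)$. If $(x_{kl})$ is a positive matrix over $\cl S_1$, the map $a\mapsto(F(x_{kl}\otimes\dot a))$ has the positive Choi matrix $(\varphi_{ij}(x_{kl}))$. It is therefore cp on $M_n$ \cite[Theorem 3.14]{Paulsen}, and hence on $M_n/J$. So $F$ is positive by \eqref{max}, and by (4) it has a positive extension $\tilde F$ to $\cl S_2\otimes_{\max}(M_n/J)$. The matrix units form a positive matrix $(e_{ij})$ over $M_n$, so \eqref{max} shows that $\tilde\varphi(x)=(\tilde F(x\otimes\dot e_{ij}))$ is a cp extension of $\varphi$. It takes values in $\cl R$, since $\sum a_{ij}\tilde\varphi_{ij}(x)=\tilde F(x\otimes\dot a)=0$ for $a\in\cl R^\perp$.
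\end{proof}

When $\cl S_2$ is the injective envelope of $\cl S_1$, the equivalence of (1) and (5) is the theorem of \cite{KPTT2} and \cite{Han} that the weak expectation property is the same as (el,max)-nuclearity.

\smallskip

\noindent\textit{Remark:} Either clause of (7) suffices on its own. The proof used only the second, and the first implies the second: apply (1) $\Rightarrow$ (3) to the pair $\cl S_1^{**}\subseteq\cl S_2^{**}$ and the identity map of $\cl S_1^{**}$. In (6), on the other hand, complete positivity cannot be omitted. Let $\cl S_1$ be the symmetric matrices in $\cl S_2=M_2$. Composition with the positive projection $a\mapsto(a+a^{\mathsf T})/2$ extends functionals and preserves their order. But $\cl S_1$ contains unitaries that generate $M_2$, so by the multiplicative domain theorem \cite[Theorem 3.18]{Paulsen} the only ucp map $M_2\to M_2$ fixing $\cl S_1$ is the identity. Hence (2) fails.

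\end{document}
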